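\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Brill--Noether existence with an excluded minor]{Brill--Noether existence in rank one for graphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the graph of genus $6$ obtained by attaching a loop to three of the vertices of $K_4$. We prove Baker's gonality conjecture, in every genus, for all graphs with no $M$ minor. This class contains all graphs of genus at most $5$, all series--parallel graphs, and all subdivisions of prisms and M\"obius ladders. For graphs in the class, the Brill--Noether existence conjecture follows whenever $r\leq 1$ or $g-d+r\leq 2$, and hence in full when $g\leq 8$. The proof rounds a harmonic morphism to a tree, one $3$-connected piece of the graph at a time.
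\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
Divisors on a finite graph, in the sense of Baker and Norine~\cite{BN}, behave in many ways like divisors on an algebraic curve. In~\cite{Baker}, Baker predicted that the analogy extends to the existence of special divisors. For nonnegative integers $g,r,d$, write $\rho(g,r,d)=g-(r+1)(g-d+r)$.

\begin{conj}[Brill--Noether existence for graphs]\label{conj:bn}
A graph of genus $g$ has a divisor of rank $r$ and degree at most $d$ whenever $\rho(g,r,d)\geq 0$.
\end{conj}

The \textbf{gonality} of a graph is the least degree of a divisor of positive rank. The case $r=1$ of Conjecture~\ref{conj:bn} is the following.

\begin{conj}[Gonality conjecture]\label{conj:gon}
A graph of genus $g$ has gonality at most $\lfloor (g+3)/2\rfloor$.
\end{conj}

Atanasov and Ranganathan~\cite{AR} proved both conjectures for $g\leq 5$. We replace their bound on the genus by the exclusion of a single minor. Let $M$ be the graph obtained from $K_4$ by attaching one loop at each of three vertices. Call a graph \textbf{$M$-free} if it has no $M$ minor. Explicitly, it does not contain four disjoint connected subgraphs, pairwise joined by edges, three of which contain a cycle.

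\begin{theorem*}
Let $G$ be an $M$-free graph of any genus $g$. Then $G$ has gonality at most $\lfloor (g+3)/2\rfloor$. More generally, Conjecture~\ref{conj:bn} holds for $G$ whenever $r\leq 1$ or $g-d+r\leq 2$. In particular, it holds for all $r$ and $d$ if $g\leq 8$.
\end{theorem*}

Since $M$ has genus $6$, every graph of genus at most $5$ is $M$-free. The Main Theorem therefore contains the main theorem of~\cite{AR}, which we do not use. Our hypothesis depends only on the homeomorphism type of $G$, so it places no condition on edge lengths. It holds for all series--parallel graphs, and in particular for all outerplanar graphs. Further families are listed in Section~\ref{sec:high}.

We do not settle either conjecture in general. Graphs with an $M$ minor are not covered, and neither is the range $r\geq 2$, $g-d+r\geq 3$.

\subsection{Context from algebraic geometry}
For curves, the existence theorem is due to Kempf and to Kleiman and Laksov~\cite{Kempf,KL}. Baker deduced the analogue for metric graphs by specialization~\cite{Baker}. In rank one, a map from a curve to $\mathbb P^1$ tropicalizes to a harmonic morphism onto a metric tree, whose fibers have positive rank~\cite{ABBR}. These fibers usually have chips in the interiors of edges, so they are not divisors on the finite graph. Our main step removes this difficulty without adding any chips.

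\begin{theorem}\label{thm:round}
Let $G$ be an $M$-free graph of positive genus, and let $\Gamma$ be the metric graph obtained by giving its edges length $1$. Suppose that some metric graph obtained by grafting trees onto $\Gamma$ has a harmonic morphism of degree $d$ onto a tree. Then $G$ has a divisor of degree $d$ and rank at least $1$.
\end{theorem}

Draisma and Vargas~\cite{DV} construct harmonic morphisms of the required degree without algebraic geometry. With their theorem as input, our proof is purely combinatorial.

\subsection{Related results}
Besides the case $g\leq 5$, the paper~\cite{AR} proves Conjecture~\ref{conj:gon} for several homeomorphism types of large genus, among them the ladders. Cools and Draisma~\cite{CD} construct harmonic morphisms of degree $\lfloor (g+3)/2\rfloor$ for an open cone of edge lengths on each trivalent graph. Conjecture~\ref{conj:bn} is known for complete graphs~\cite{CP} and cactus graphs~\cite{Duong}, and Conjecture~\ref{conj:gon} for Cartesian products~\cite{AM}. Manjunath obtains approximate versions through lattices and covering radii~\cite{Man1,Man2}. Christ and Ma bound the order of a regular subdivision on which Conjecture~\ref{conj:bn} holds~\cite{CM}.

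Theorem~\ref{thm:round} fails without a hypothesis on $G$. The tricycle graphs of van Dobben de Bruyn, Smit and van der Wegen have gonality $6$, while their metric graphs have gonality $5$~\cite{DSW}. For the smallest of them, Christ and Ma exhibit a harmonic morphism of degree $5$~\cite{CM}. Every tricycle has an $M$ minor, and these examples motivate our choice of $M$.

We use three standard ideas: rounding a real function at a movable threshold, Tutte's decomposition of a graph along $2$-separations~\cite{Tutte}, and moving chips into a tree as in~\cite{DG,Luo}. The new ingredient is a notion of rounding, introduced in Section~\ref{sec:rounding}, that can be glued along $2$-separations and need not come from a map to a tree.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} recalls divisors and harmonic morphisms, and Section~\ref{sec:reduction} reduces the Main Theorem to Theorem~\ref{thm:round}. In Section~\ref{sec:core} we use the excluded minor to show that, after a contraction, each $3$-connected piece of the graph maps into a segment. In Section~\ref{sec:rounding} we round the pieces and glue the results. Section~\ref{sec:proof} constructs the divisor. Section~\ref{sec:high} gives examples and shows where the method stops.

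\section{Divisor theory on finite and metric graphs}\label{sec:prelim}

Graphs are finite and connected, and may have multiple edges. Two parallel edges form a cycle. The \textbf{genus} of $G$ is $g=|E(G)|-|V(G)|+1$. We assume that $G$ has no loops. This loses nothing, since deleting a loop does not affect chip firing, lowers $g$, and does not lower $\rho$.

A \textbf{divisor} on $G$ is an integer combination of vertices, viewed as a placement of chips. Two divisors are \textbf{equivalent} if their difference has the form $u\mapsto\sum_{e=uv}(h(u)-h(v))$ for some $h\colon V(G)\to\mathbb Z$. The \textbf{rank} $\rk(D)$ is the largest $k\geq 0$ such that $D-E$ is equivalent to an effective divisor for all effective $E$ of degree $k$, or $-1$ if there is no such $k$. We say that $D$ \textbf{reaches} $v$ if $D-v$ is equivalent to an effective divisor. Thus $\rk(D)\geq 1$ exactly when $D$ reaches every vertex.

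\begin{theorem}[Riemann--Roch~\cite{BN}]
With $K_G=\sum_v(\val(v)-2)\,v$, every divisor $D$ on $G$ satisfies $\rk(D)-\rk(K_G-D)=\deg(D)-g+1$.
\end{theorem}

Let $\Gamma$ be the metric graph of $G$ with unit edge lengths. Divisors on $\Gamma$ may have chips at arbitrary points. If $f$ is a continuous piecewise linear function with integer slopes, the coefficient of $\dv f$ at $p$ is minus the sum of the outgoing slopes of $f$ at $p$.

\subsection{Harmonic morphisms and pencils}
Let $T$ be a finite metric tree. A \textbf{branch} at $t\in T$ is a connected component of $T\setminus\{t\}$. Given a map $F$ to $T$ and points $s,t\in T$, put
\[
F_{s,t}(p)=\tfrac12\bigl(\dist(s,t)+\dist(s,F(p))-\dist(t,F(p))\bigr).
\]
This is the distance from $s$ to the point of the segment $[s,t]$ nearest to $F(p)$. For all $q,s,t\in T$,
\begin{equation}\label{eq:cocycle}
F_{s,q}-F_{s,t}-F_{t,q}\ \text{ is constant.}
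\end{equation}

Let $F\colon\Gamma'\to T$ be a continuous surjection from a metric graph, piecewise linear with nonzero integer slopes. It is a \textbf{harmonic morphism} if, at each point $p$, the sum of the slopes along the germs of edges at $p$ that map into a given branch at $F(p)$ is a number $\mu(p)$ independent of the branch. The fibers $F^*t=\sum_{F(p)=t}\mu(p)\,p$ then satisfy $F^*t-F^*s=\dv F_{s,t}$. Their common degree is the \textbf{degree} of $F$.

\begin{theorem}[Draisma--Vargas~\cite{DV}]\label{thm:DV}
Let $\Gamma$ be a metric graph of genus $g\geq 2$ with no point of valence $1$. There is a metric graph $\Gamma'$, obtained by grafting trees onto $\Gamma$, with a harmonic morphism onto a tree of degree at most $\lceil g/2\rceil+1=\lfloor (g+3)/2\rfloor$.
\end{theorem}

It is convenient to discard the grafted trees. A \textbf{pencil} of degree $d$ on $\Gamma$ consists of a continuous surjection $F\colon\Gamma\to T$ onto a finite metric tree, piecewise linear with nonzero integer slopes, and effective divisors $D_t$ of degree $d$ on $\Gamma$, one for each $t\in T$, such that
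\begin{equation}\label{eq:pencil}
D_t-D_s=\dv F_{s,t}\qquad\text{for all }s,t\in T.
\end{equation}
By~\eqref{eq:cocycle}, it is enough to check~\eqref{eq:pencil} for one value of $s$.

A harmonic morphism on $\Gamma'$ yields a pencil of the same degree on $\Gamma$. We restrict it to $\Gamma$, replace $T$ by $F(\Gamma)$, and push the fibers forward under the retraction $\Gamma'\to\Gamma$. The retraction sends $\dv f$ to $\dv(f|_\Gamma)$, so~\eqref{eq:pencil} holds.

\begin{lemma}\label{lem:chips}
In a pencil, let $F(p)=s$ and let $X$ be a branch at $s$. Then $D_s(p)$ is at least the sum of the slopes of $F$ along the germs at $p$ that map into $X$. In particular, $D_{F(p)}(p)\geq 1$ for all $p\in\Gamma$.
\end{lemma}

\begin{proof}
For $t\in X$, this sum is $-\dv F_{s,t}(p)=D_s(p)-D_t(p)$, and $D_t$ is effective.
\end{proof}

\section{Reduction to rank $1$}\label{sec:reduction}

\begin{proof}[Proof of the Main Theorem, assuming Theorem~\ref{thm:round}]
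The gonality bound follows from Riemann--Roch if $g\leq 1$. Deleting a vertex of valence $1$ preserves the genus, the gonality and $M$-freeness. For $g\geq 2$ the bound therefore follows from Theorems~\ref{thm:DV} and~\ref{thm:round}. By adding chips, we obtain divisors of positive rank in every degree at least $g/2+1$.

Put $b=g-d+r$ and suppose that $(r+1)b\leq g$. It is enough to find a divisor of degree at most $d$ and rank at least $r$, since a nonnegative rank can be lowered by exactly one by removing a suitable chip~\cite[Lemma~2.7]{Baker}.

If $r=0$, take the zero divisor. If $r=1$, then $d\geq g/2+1$, and we are done. If $b\leq 0$, any divisor of degree $g+r$ works by Riemann--Roch. If $b=1$, take $K_G-E$ with $E$ effective of degree $g-1-r\geq 0$. If $b=2$, then $g-r\geq g/2+1$, so there is a divisor $E$ of degree $g-r$ and positive rank, and we take $K_G-E$.

Finally, if $r\geq 2$ and $b\geq 3$, then $g\geq 9$.
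\end{proof}

Until the end of Section~\ref{sec:proof}, $G$ is an $M$-free graph of positive genus, and $\Gamma$ carries a pencil of degree $d$.

\section{The core of a pencil}\label{sec:core}

\subsection{Auxiliary results}
Choose a finite set of \textbf{nodes} in $T$ containing the leaves, the branch points, the images of the vertices of $G$, and the images of the points where $F$ changes slope or direction. The nodes cut $T$ into edges. Their preimages cut $\Gamma$ into finitely many segments, each of which maps homeomorphically onto an edge of $T$.

\begin{lemma}\label{lem:connected}
The pencil can be chosen, with the same degree, so that $F^{-1}(X)$ is connected for every branch $X$ at every node.
\end{lemma}

\begin{proof}
Let $X$ be a branch at a node $m$, and suppose that $F^{-1}(X)$ is the disjoint union of nonempty open sets $U_1$ and $U_2$. Every component of $U_i$ has a boundary point over $m$. Hence $F(U_i)\cup\{m\}$ is a subtree containing the first edge of $X$. Form a tree $T'$ by replacing $X$ with disjoint copies $X_i$ of the sets $F(U_i)$, both attached at $m$. Let $F'\colon\Gamma\to T'$ send $U_i$ to $X_i$, and put $D'_t=D_m+\dv F'_{m,t}$.

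If $t\notin X_1\cup X_2$, then $D'_t=D_t$. If $t\in X_i$, then $F'_{m,t}$ equals $F_{m,t}$ on $U_i$ and vanishes elsewhere. So $D'_t$ agrees with $D_t$ on $U_i$, is at least $D_t$ on $F^{-1}(m)$, and agrees with $D_m$ at all other points. Thus every $D'_t$ is effective, and we have a new pencil of degree $d$.

This operation increases the number of edges of the tree and leaves the segments of $\Gamma$ unchanged. There are never more edges than segments, so it can be repeated only finitely often.
\end{proof}

Fix a pencil as in Lemma~\ref{lem:connected}. For a cycle $Z$ of $G$, let $T_Z$ be the smallest subtree of $T$ containing the images of the vertices of $Z$. Among the subtrees that are unions of nodes and edges and that meet every $T_Z$, choose a minimal one $S$. We call it the \textbf{core}. It may be a single point. For $v\in V(G)$, let $\bar v$ be the point of $S$ nearest to $F(v)$.

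\begin{lemma}\label{lem:core}
\leavevmode
\begin{enumerate}
\item If $X$ is a component of $T\setminus S$, then the vertices $v$ with $F(v)\in X$ induce a forest in $G$.
\item If $S$ is not a point and $\ell$ is a leaf of $S$, then $G$ has a cycle all of whose vertices satisfy $\bar v=\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cycle $Z$ contradicting (1) would have $T_Z\subseteq X$. For (2), the edge of $S$ at $\ell$ cannot be removed, so $T_Z\cap S=\{\ell\}$ for some $Z$. Every point of $T_Z$ then has $\ell$ as its nearest point in $S$.
\end{proof}

We also need an elementary fact about $3$-connected graphs. Such graphs are understood to be simple and to have at least four vertices.

\begin{lemma}\label{lem:K4}
Let $a_1,a_2,a_3$ be distinct vertices of a $3$-connected graph. There are four disjoint connected subgraphs, pairwise joined by edges, such that $a_1,a_2,a_3$ lie in three different ones.
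\end{lemma}

\begin{proof}
Deleting $a_3$ leaves a $2$-connected graph, which has a cycle $Z$ through $a_1$ and $a_2$. By Menger's theorem there are three paths from $a_3$ to $Z$, disjoint except at $a_3$, each meeting $Z$ only at its end. These ends divide $Z$ into three arcs, while $a_1$ and $a_2$ divide $Z$ into two sides.

There are two edges of $Z$ lying on different sides and in different arcs, since otherwise all edges would lie in one arc. Delete these two edges and one edge of the third arc. This leaves three paths, each containing the end of one of the paths from $a_3$, with $a_1$ and $a_2$ in different ones. The fourth subgraph is the union of the paths from $a_3$ without their ends on $Z$.
\end{proof}

\subsection{The $3$-connected pieces}
Let $H$ be the simple graph obtained from $G$ by contracting every edge $uv$ with $\bar u=\bar v$, deleting loops, and merging parallel edges. Write $[v]$ for the image of $v$ in $H$. Define $P\colon V(H)\to S$ by $P([v])=\bar v$.

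Call a nonempty set $W\subseteq V(H)$ \textbf{tight} if each component of $H-W$ has at most two neighbors in $W$. Its \textbf{torso} $H_W$ is the simple graph on $W$ in which two vertices are adjacent if some path in $H$ joins them and has no interior vertex in $W$. Torsos are connected. The set $V(H)$ is tight, with torso $H$.

The following is the only place where we use that $G$ is $M$-free.

\begin{proposition}\label{prop:segment}
If $W$ is tight and $H_W$ is $3$-connected, then $P(W)$ lies in a segment of $T$.
\end{proposition}

\begin{proof}
Otherwise, $P(W)$ meets three distinct branches $X_1,X_2,X_3$ at a node $m\in S$. Since $X_i$ meets $S$, a vertex $v$ satisfies $F(v)\in X_i$ if and only if $\bar v\in X_i$. By Lemma~\ref{lem:connected}, these vertices induce a connected subgraph of $G$. So the sets $P^{-1}(X_i)$ induce disjoint connected subgraphs of $H$, each meeting $W$.

Each $X_i$ contains a leaf of $S$. By Lemma~\ref{lem:core}(2), some cycle $Z_i$ of $G$ is contracted to a single vertex $z_i\in P^{-1}(X_i)$. Choose a path $Q_i$ in $P^{-1}(X_i)$ from $z_i$ to $W$ that meets $W$ only at its last vertex $a_i$.

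The three paths and the remaining single vertices of $W$ are disjoint connected sets. Enlarge them to a partition of $V(H)$ into connected sets $C_w$, for $w\in W$, with $C_w\cap W=\{w\}$ and $Q_i\subseteq C_{a_i}$.

We claim that if $uv$ is an edge of $H_W$, then an edge of $H$ joins $C_u$ to $C_v$. This is clear if $uv$ is an edge of $H$. If not, a path from $u$ to $v$ runs through a component of $H-W$ whose only neighbors are $u$ and $v$. That component lies in $C_u\cup C_v$, so the path contains the required edge.

Apply Lemma~\ref{lem:K4} to $a_1,a_2,a_3$ in $H_W$. Replace each vertex $w$ by $C_w$, and take preimages in $G$. We obtain four disjoint connected subgraphs of $G$, pairwise joined by edges, three of which contain $Z_1$, $Z_2$ and $Z_3$ respectively. This is an $M$ minor.
\end{proof}

\section{Roundings}\label{sec:rounding}

\subsection{States}
Let $K$ be a connected simple graph with a map $P\colon V(K)\to T$. An integer $n$ is \textbf{admissible} for an edge $uv$ if
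\[
|n-\dist(P(u),P(v))|<1.
\]
Suppose that an admissible integer $N(uv)$ has been chosen for every edge. A \textbf{state} assigns a nonnegative integer $\varphi(u,v)$ to each ordered pair of adjacent vertices, subject to two conditions.
\begin{enumerate}
\item[(S1)] For every edge, $\varphi(u,v)+\varphi(v,u)=N(uv)$.
\item[(S2)] For every vertex $u$, the points $P(v)$ with $\varphi(u,v)>0$ all lie in one branch at $P(u)$.
\end{enumerate}
One may think of $\varphi(u,v)$ as the number of chips that $u$ has lent to $v$. A state is \textbf{full} at $u$ if $\varphi(u,v)=0$ for all neighbors $v$ of $u$. Two states $\varphi$ and $\varphi'$ are \textbf{equivalent} if there is a function $h\colon V(K)\to\mathbb Z$ with
\[
\varphi'(u,v)-\varphi(u,v)=h(v)-h(u)
\]
for all adjacent $u,v$. In this case we write $\varphi'=\varphi+\delta h$.

A \textbf{rounding} of $K$ is a choice of $N$ together with an equivalence class of states that contains, for each vertex, a state full at that vertex. A rounding of $K$ restricts to a rounding of any connected subgraph.

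\begin{lemma}\label{lem:interpolate}
Fix a rounding of $K$.
\begin{enumerate}
\item Let $uv$ be an edge and let $j$ be an integer with $0\leq j\leq N(uv)$. The class contains a state $\varphi$ with $\varphi(u,v)=j$ that is full at $u$ if $j=0$, and full at $v$ if $j=N(uv)$.
\item For each vertex $u$, the class contains a state that is full at $u$ and at every neighbor $v$ with $N(uv)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha$ and $\beta=\alpha+\delta h$ be states in the class that are full at $u$ and $v$, respectively. Normalize $h(u)=0$, so that $h(v)=N(uv)$. Put
\[
\varphi=\alpha+\delta\min(h,j).
\]
Each $\varphi(x,y)$ lies between $\alpha(x,y)$ and $\beta(x,y)$, so it is nonnegative, and (S1) is clear. Moreover, for all neighbors $y$ of $x$,
\begin{equation}\label{eq:compare}
\varphi(x,y)\leq\alpha(x,y)\ \text{ if } h(x)\geq j,
\qquad
\varphi(x,y)\leq\beta(x,y)\ \text{ if } h(x)\leq j.
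\end{equation}
This gives (S2) and the two assertions about fullness. Finally, $\varphi(u,v)=j$.

(2) Among the states in the class that are full at $u$, let $\alpha$ be full at as many neighbors of $u$ as possible. Suppose that $N(uv)=0$, and carry out the construction above with $j=0$. Every neighbor $x$ of $u$ has $h(x)=\beta(u,x)\geq 0$. By~\eqref{eq:compare}, the new state is full at $u$, at $v$, and at every neighbor of $u$ where $\alpha$ is full. By the choice of $\alpha$, it follows that $\alpha$ was already full at $v$.
\end{proof}

\subsection{Segments and triangles}
Call $K$ \textbf{flexible} if it has a rounding and if, for each edge $e$ and each integer $n$ admissible for $e$, it has a rounding with $N(e)=n$.

\begin{lemma}\label{lem:line}
If $P(V(K))$ lies in a segment, then $K$ is flexible.
\end{lemma}

\begin{proof}
Identify the segment with a real interval. For $\theta\in[0,1)$ put $\lambda(u)=\lfloor P(u)+\theta\rfloor$ and $N(uv)=|\lambda(u)-\lambda(v)|$. This integer is admissible. Its average over $\theta$ is $\dist(P(u),P(v))$, so every admissible value occurs for some $\theta$. For $i\in\mathbb Z$ put
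\[
\varphi_i(u,v)=\tfrac12\bigl(N(uv)+|\lambda(u)-i|-|\lambda(v)-i|\bigr).
\]
These are nonnegative integers satisfying (S1). If $\varphi_i(u,v)>0$, then $\lambda(v)$ and $i$ lie strictly on the same side of $\lambda(u)$, which gives (S2). We have $\varphi_{i+1}=\varphi_i+\delta h$, where $h$ is the indicator function of $\{\lambda>i\}$. Finally, $\varphi_{\lambda(u)}$ is full at $u$.
\end{proof}

Three pairwise distances in a tree with unit edges always have an even sum. Roundings are subject to no such parity condition, and this is what makes the next lemma possible.

\begin{lemma}\label{lem:triangle}
A triangle is flexible.
\end{lemma}

\begin{proof}
Let the vertices be $a,b,c$. By Lemma~\ref{lem:line} we may assume that their images do not lie in a segment. At the image of each vertex, the other two images then lie in one branch. So (S2) is automatic.

Let $d_1,d_2,d_3$ be the three distances, with $d_2\geq d_3$, and let an admissible value $N_1$ be prescribed for $d_1$. Put
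\[
N_3=\lceil d_3\rceil,\qquad N_2=\min(\lceil d_2\rceil,\,N_1+N_3).
\]
Since $N_1+N_3>d_1+d_3-1\geq d_2-1$, the value $N_2$ is admissible. We have $N_3\leq N_2\leq N_1+N_3$. We also have $N_1\leq N_2+N_3$, because $N_1\leq\lceil d_2\rceil+\lceil d_3\rceil$. Thus the $N_i$ satisfy the triangle inequalities.

Let $\kappa=\max N_i$. Any two states with
\[
\varphi(a,b)+\varphi(b,c)+\varphi(c,a)=\kappa
\]
are equivalent. One that is full at $a$ is given by $\varphi(a,b)=0$, $\varphi(c,a)=N(ca)$ and $\varphi(b,c)=\kappa-N(ca)$. The last value lies in $[0,N(bc)]$ by the triangle inequalities. Cyclic permutation gives states full at $b$ and at $c$.
\end{proof}

\subsection{General graphs via gluing}

\begin{lemma}\label{lem:glue}
Let $K=K_1\cup K_2$, where $K_1\cap K_2$ is a single vertex or a single edge. Suppose that $K_1$ and $K_2$ have roundings, with the same value of $N$ on the common edge if there is one. Then $K$ has a rounding with the same values of $N$.
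\end{lemma}

\begin{proof}
Suppose that the intersection is an edge $uv$. Let $w$ be a vertex of $K$, say of $K_1$, and let $\varphi_1$ be a state of the rounding of $K_1$ that is full at $w$. Put $j=\varphi_1(u,v)$, and let $\varphi_2$ be the state on $K_2$ given by Lemma~\ref{lem:interpolate}(1). Together they define a function $\varphi$ on $K$ satisfying (S1).

Condition (S2) needs checking only at $u$ and $v$. If $j>0$, both $\varphi_1$ and $\varphi_2$ use the branch at $P(u)$ containing $P(v)$. If $j=0$, then $\varphi_2$ is full at $u$. So (S2) holds at $u$, and by symmetry at $v$. The state $\varphi$ is full at $w$. This remains true when $w=u$ or $w=v$, since then $\varphi_2$ is also full at $w$.

Two states constructed in this way differ on $K_i$ by some $\delta h_i$. Since $h_1(v)-h_1(u)=h_2(v)-h_2(u)$, the functions $h_1$ and $h_2$ can be glued after adding a constant. So all these states are equivalent.

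If the intersection is a single vertex $u$, the same argument applies with $\varphi_2$ chosen to be full at $u$.
\end{proof}

\begin{proposition}\label{prop:rounding}
The graph $H$ has a rounding.
\end{proposition}

\begin{proof}
We show by induction on $|W|$ that $H_W$ is flexible for every tight set $W$. If $|W|\leq 2$, if $H_W$ is a triangle, or if $H_W$ is $3$-connected, this follows from Lemmas~\ref{lem:line} and~\ref{lem:triangle} and Proposition~\ref{prop:segment}.

Otherwise, $H_W$ has a minimal separating set $Y$ with $|Y|\leq 2$. Write $W=W_1\cup W_2$, where the $W_i$ are proper subsets, $W_1\cap W_2=Y$, and no edge of $H_W$ joins $W_1\setminus Y$ to $W_2\setminus Y$.

The set $W_1$ is tight. Indeed, a component of $H-W_1$ that misses $W$ is a component of $H-W$. If a component meets $W$, then each of its neighbors is adjacent in $H_W$ to a vertex of $W_2\setminus Y$, and so belongs to $Y$. Likewise, $W_2$ is tight.

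The graph $H_{W_1}\cup H_{W_2}$ contains $H_W$. If $Y=\{u,v\}$, then by minimality every component of $H_W-Y$ is adjacent to both $u$ and $v$. Hence $uv$ is an edge of both smaller torsos. In either case, their intersection is a single vertex or a single edge.

Suppose that an admissible value is prescribed on an edge of $H_W$, say in $H_{W_1}$. By induction, $H_{W_1}$ has a rounding with this value. Again by induction, $H_{W_2}$ has a rounding that agrees with it on the common edge, if there is one. Apply Lemma~\ref{lem:glue} and restrict to $H_W$.
\end{proof}

\section{Brill--Noether existence for $M$-free graphs}\label{sec:proof}

We now prove Theorem~\ref{thm:round}. Fix a rounding of $H$. From here on, all states belong to its equivalence class. For an edge $e=uv$ of $G$ with $\bar u\neq\bar v$, put $N(e)=N([u][v])$ and $\varphi(u,e)=\varphi([u],[v])$. If $\bar u=\bar v$, put $N(e)=\varphi(u,e)=0$.

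\subsection{Moving chips to the vertices}
For an edge $e=uv$ of $G$, define two nonnegative integers:
\begin{itemize}
\item $\sigma(u,e)$ is the outgoing slope of $F_{\bar u,\bar v}$ at $u$ along $e$;
\item $n(u,e)$ is the number of chips of $D_{\bar u}$ in the interior of $e$.
\end{itemize}
The slope is nonnegative because $F_{\bar u,\bar v}$ takes its minimum value $0$ at $u$.

\begin{lemma}\label{lem:edge}
For each edge $e=uv$ there are integers $k(u,e),k(v,e)\geq 0$ such that
\begin{equation}\label{eq:edge}
\sigma(v,e)+k(v,e)-N(e)=n(u,e)-k(u,e)\geq 0,
\end{equation}
and such that the same holds with $u$ and $v$ interchanged.
\end{lemma}

\begin{proof}
Abbreviate $\sigma(u,e)$ to $\sigma_u$, and similarly for the other quantities. Follow $f=F_{\bar u,\bar v}$ along $e$ from $u$ to $v$. Its initial slope is $\sigma_u$ and its final slope is $\sigma_v$. By~\eqref{eq:pencil}, its slope increases at an interior point $p$ by $D_{\bar u}(p)-D_{\bar v}(p)$. Hence
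\[
c:=\sigma_u+n_u=\sigma_v+n_v,
\]
and every slope of $f$ along $e$ lies between $\sigma_u-n_v=\sigma_u+\sigma_v-c$ and $c$. The average slope is $\dist(\bar u,\bar v)$. Since $N=N(e)$ is an integer differing from this by less than $1$,
\[
\sigma_u+\sigma_v-c\leq N\leq c.
\]
Put $a_u=\max(\sigma_u,N)$ and $a_v=c+N-a_u$. Then $\sigma_u\leq a_u\leq c$ and $\sigma_v\leq a_v\leq c$. Take $k_u=a_u-\sigma_u$ and $k_v=a_v-\sigma_v$. Both sides of the equality in~\eqref{eq:edge} equal $c-a_u$. After interchanging $u$ and $v$, both equal $c-a_v$.
\end{proof}

To each state $\varphi$ we associate the divisor $E_\varphi$ on $G$ given by
\begin{equation}\label{eq:E}
E_\varphi(u)=D_{\bar u}(u)+\sum_{e\ni u}\bigl(k(u,e)-\varphi(u,e)\bigr).
\end{equation}

\begin{lemma}\label{lem:E}
The divisors $E_\varphi$ are equivalent to one another, have degree $d$, and are effective.
\end{lemma}

\begin{proof}
If $\varphi'=\varphi+\delta h$, then $E_{\varphi'}(u)-E_\varphi(u)=\sum_{e=uv}\bigl(h([u])-h([v])\bigr)$. So the divisors are equivalent.

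Orient each edge as $e=uv$. By (S1) and Lemma~\ref{lem:edge},
\begin{equation}\label{eq:degree}
\deg E_\varphi=\sum_u D_{\bar u}(u)+\sum_{e=uv}\bigl(n(v,e)-\sigma(u,e)\bigr).
\end{equation}
To evaluate this, fix $q\in T$, and write $\partial_{u,e}f$ for the outgoing slope of $f$ at $u$ along $e$. By~\eqref{eq:pencil},
\[
D_q(u)=D_{\bar u}(u)-\sum_{e\ni u}\partial_{u,e}F_{\bar u,q},
\]
and the number of chips of $D_q$ in the interior of $e=uv$ is
\[
n(v,e)+\partial_{u,e}F_{\bar v,q}+\partial_{v,e}F_{\bar v,q}.
\]
Add these over all vertices and edges. By~\eqref{eq:cocycle} we have $\partial_{u,e}F_{\bar u,q}-\partial_{u,e}F_{\bar v,q}=\sigma(u,e)$, so the total is the right side of~\eqref{eq:degree}. Thus $\deg E_\varphi=\deg D_q=d$.

Let $Y$ be a branch at $\bar u$, and write $e\to Y$ if $e=uv$ with $\bar v\in Y$. Then
\[
\sum_{e\to Y}\sigma(u,e)\leq D_{\bar u}(u).
\]
If $F(u)=\bar u$, this follows from Lemma~\ref{lem:chips}. Otherwise $F(u)\notin S$, and all the $\sigma(u,e)$ vanish.

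By (S2), we can choose $Y$ so that $e\to Y$ whenever $\varphi(u,e)>0$. For any such $Y$, equation~\eqref{eq:E} gives
\begin{equation}\label{eq:lower}
E_\varphi(u)\geq\sum_{e\to Y}\bigl(\sigma(u,e)+k(u,e)-N(e)\bigr).
\end{equation}
Every summand is nonnegative by Lemma~\ref{lem:edge}.
\end{proof}

\subsection{Reaching every vertex}
The following is a version of the strong separator lemma of~\cite{DG}.

\begin{lemma}\label{lem:tree}
Let $U$ be an induced subtree of $G$, and let $\partial U$ be the set of edges with exactly one end in $U$. Suppose that $E\geq\sum_{e\in\partial U}q_e$, where each $q_e$ is an end of $e$. Then $E$ reaches every vertex of $U$.
\end{lemma}

\begin{proof}
Since $G$ has positive genus, $\partial U$ is nonempty. Fix $x\in U$ and use induction on $|U|$. If every $q_e$ lies outside $U$, fire the complement of $U$. This moves each of these chips to the other end of its edge. So we may assume that $y=q_e$ lies in $U$ for some $e$.

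If $y=x$, we are done. Otherwise, let $U'$ be the component of $U-y$ containing $x$. Then $\partial U'$ consists of some edges of $\partial U\setminus\{e\}$ and a single edge ending at $y$. Assign the chip $q_e$ to that edge, and apply the induction hypothesis to $U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
By Lemma~\ref{lem:E}, it is enough to show that every vertex $x$ of $G$ is reached by some $E_\varphi$. If $F(x)\in S$, choose $\varphi$ full at $[x]$. Then $E_\varphi(x)\geq D_{F(x)}(x)\geq 1$ by Lemma~\ref{lem:chips}.

Otherwise, $F(x)$ lies in a component $X$ of $T\setminus S$, which is a branch at some $s\in S$. By Lemma~\ref{lem:core}(1), the vertices mapping into $X$ induce a forest. Let $U$ be its component containing $x$. All of $U$ is contracted to one vertex $w$ of $H$. By Lemma~\ref{lem:interpolate}(2), choose $\varphi$ full at $w$ and at every neighbor $w'$ with $N(ww')=0$. We verify the hypothesis of Lemma~\ref{lem:tree} for $E_\varphi$.

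Write each edge of $\partial U$ as $e=u_ev_e$, with $u_e\in U$. For $u\in U$, fullness at $w$ gives
\begin{equation}\label{eq:inside}
E_\varphi(u)\geq\sum_{e:\,u_e=u}k(u_e,e).
\end{equation}
Now let $v\notin U$ be adjacent to $U$, and put
\[
R(v)=\sum_{e:\,v_e=v}\bigl(n(u_e,e)-k(u_e,e)\bigr).
\]
We claim that
\begin{equation}\label{eq:outside}
E_\varphi(v)\geq
\begin{cases}
R(v)+D_s(v)&\text{if }\bar v=s,\\
R(v)&\text{if }\bar v\neq s.
\end{cases}
\end{equation}
If $\bar v=s$, then $[v]=w$, and $\sigma$ and $N$ vanish on the edges from $v$ to $U$. The claim follows from~\eqref{eq:E} and~\eqref{eq:edge}.

If $\bar v\neq s$, let $Y$ be the branch at $\bar v$ containing $s$. Either $N(w[v])=0$ and $\varphi$ is full at $[v]$, or $\varphi([v],w)=N(w[v])>0$. In both cases, every edge with $\varphi(v,e)>0$ satisfies $e\to Y$. So~\eqref{eq:lower} applies at $v$ with this branch, and the claim follows from~\eqref{eq:edge}.

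By~\eqref{eq:inside} and~\eqref{eq:outside}, we can set aside $n(u_e,e)$ chips of $E_\varphi$ at the ends of each $e\in\partial U$, using different chips for different edges. At each neighbor $v$ of $U$ with $\bar v=s$, at least $D_s(v)$ chips are left over.

It remains to supply the edges with $n(u_e,e)=0$. By Lemma~\ref{lem:chips}, no interior point of such an edge maps to $s$. Since $F(u_e)\in X$ and $F(v_e)\notin X$, we must have $F(v_e)=s$, and the germ of $e$ at $v_e$ maps into $X$. By Lemma~\ref{lem:chips} again, at most $D_s(v)$ such edges end at a given vertex $v$. The leftover chips therefore suffice, and $E_\varphi$ reaches $x$ by Lemma~\ref{lem:tree}.
\end{proof}

\section{Graphs of high genus}\label{sec:high}

\subsection{Series--parallel graphs}
A graph is series--parallel, or has treewidth at most $2$, if it has no $K_4$ minor. Such a graph is $M$-free.

\begin{corollary}
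The gonality conjecture holds for every series--parallel graph, and in particular for every outerplanar graph.
\end{corollary}

This includes the ladders treated in~\cite[Section~6]{AR}. It also includes the loops of loops of every genus and with arbitrary edge lengths, which are treated there in genera $4$ and $5$.

\subsection{Prisms and M\"obius ladders}
Joining the two ends of a ladder, without or with a twist, gives a prism or a M\"obius ladder. These graphs are $3$-connected.

\begin{corollary}
The gonality conjecture holds for every subdivision of a prism or a M\"obius ladder.
\end{corollary}

\begin{proof}
Suppose that $B_1,\dots,B_4$ are disjoint connected subgraphs, pairwise joined by edges, and that $B_1,B_2,B_3$ contain cycles. A cycle that uses no rung is a rim, and the complement of a rim contains at most one cycle. So each of the three cycles contains a rung. Choose a rung $R_i\subseteq B_i$ for $i=1,2,3$.

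Deleting these three rungs, with their ends, separates the graph into three stretches. We may assume that $B_4$ lies in the stretch between $R_1$ and $R_2$. Every path from $B_4$ to $R_3$ then meets $R_1\cup R_2$. This is impossible, since $B_3$ and $B_4$ are connected, joined by an edge, and disjoint from $R_1\cup R_2$. So the graph is $M$-free.
\end{proof}

\subsection{The role of $M$}
Lemma~\ref{lem:triangle} does not extend to $K_4$. Let its vertices be $o,a_1,a_2,a_3$, and place the points $P(a_i)$ at distance $1/2$ from $P(o)$ in three different branches. Suppose that a rounding exists. Then $N(a_ia_j)=1$ for $i\neq j$, and $N_i:=N(oa_i)\in\{0,1\}$.

The sum $\varphi(o,a_1)+\varphi(a_1,a_2)+\varphi(a_2,o)$ is the same for all states in the class. Some state is full at $a_1$ and has $\varphi(o,a_2)=0$. This follows from (S2) if $N_1=1$, and from Lemma~\ref{lem:interpolate}(2) if $N_1=0$. For this state the sum is $N_1+N_2$. For the corresponding state at $a_2$ it is $1$. By symmetry, $N_i+N_j=1$ for all three pairs, which is impossible.

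This configuration is the one that occurs in the tricycle graphs of~\cite{DSW}, where the conclusion of Theorem~\ref{thm:round} is false. A proof of Conjecture~\ref{conj:gon} for all graphs along these lines would thus have to choose the harmonic morphism with care, whereas for $M$-free graphs any choice works.

\end{document}
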